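\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.2in]{geometry}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B^3}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Lb}{\mathbf L}
\newcommand{\area}{\operatorname{area}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A free boundary minimal surface via harmonic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

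\begin{abstract}
We give a short proof of two theorems of Chu on the unit 3-ball: its Almgren--Pitts 6-width is below $2\pi$, and it contains a free boundary minimal surface of genus at most 1, index at most 5 and area below $2\pi$ other than the equatorial disk and the critical catenoid. The family of surfaces we use is in fact a 7-sweepout, so the 7-width is below $2\pi$ as well.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A topologically non-trivial family of surfaces produces a minimal surface through min-max theory, and the area, genus and number of parameters of the family bound the area, genus and Morse index of that surface. In the closed Euclidean unit ball $\B$, Chu \cite{Chu23} constructed a 6-sweepout by surfaces of genus at most 1 and area less than $2\pi$, and used it to find a free boundary minimal surface of low index. In this paper we give a simpler proof of his results, which also gains one parameter. The terminology is recalled in \S\ref{prelim}.

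\begin{thm}\label{sweep}
The ball $\B$ carries a family $\Psi$ of surfaces with the following properties.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} It is an Almgren--Pitts $7$-sweepout, and hence a $6$-sweepout.
\item\label{B} It is a genus $\leq1$ smooth family in the sense of Simon--Smith.
\item\label{C} All its members have area less than $2\pi$.
\end{enumerate}
\end{thm}

With 6 in place of 7, this is \cite[Theorem 1.2]{Chu23}. Smooth families that are $k$-sweepouts for $k>6$ were asked for in \cite[\S1.1]{Chu23}.

\begin{cor}\label{width}
The Almgren--Pitts widths of $\B$ satisfy $\omega_6\leq\omega_7<2\pi$.
\end{cor}

The lower bound of \cite[Theorem 1.1]{Chu23} on the cup-length of spaces of surfaces improves from 6 to 7 in the same way (Remark \ref{cup}). The other recent result on these widths that we know of is due to Ko--Shao \cite{KoS26}, who showed that $\pi<\omega_4\leq\area(\mathbb K)$, where $\mathbb K$ is the critical catenoid.

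We also give a new proof of Chu's existence theorem \cite[Theorem 1.4]{Chu23}.

\begin{thm}\label{minimal}
Besides the equatorial disks and the critical catenoids, $\B$ contains an embedded free boundary minimal surface whose genus is $0$ or $1$, whose Morse index is $4$ or $5$, and whose area lies strictly between $\pi$ and $2\pi$.
\end{thm}

Franz--Schulz \cite[\S2]{FrS23} later showed that the surface constructed by Chu has index 5. By another route, Karpukhin--Schulz \cite{KaS26} proved that a free boundary minimal surface of genus one with connected boundary and antiprismatic symmetry has index 5. They combine representation theory with Steklov eigenvalue bounds, and the existence of such a surface comes from equivariant min-max theory. We use none of these later results.

\subsection{Open questions}
Does every harmonic quadric have area at most $2\pi$ in $\B$? If so, then $\omega_8\leq2\pi$. It would also be interesting to know whether $\omega_5=\omega_6=\omega_7$.

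\subsection{Overview of proofs}
We keep Chu's geometric idea, which is to sweep out by saddles and to desingularize pairs of crossing planes by a small polynomial in the coordinate along their common line. The three long arguments of \cite{Chu23} are replaced as follows.

\emph{Topology.} The harmonic polynomials of degree at most 2 form an $\RP^8$, and the saddles and planes are cut out of it by one odd equation, $\det=0$. So they form a 7-sweepout. This replaces the intersection theory on $(\RP^4\times SO(3))/D_2$ in \cite[\S4.1]{Chu23}.

\emph{Area.} A surface $xy=g(z)$ has area at most the sum of its three coordinate projections, counted with multiplicity. If $g$ has small size $t$, this sum is at most $2\pi+O(t\log\frac1t)$, and the inequality has slack of order $\sqrt t$ along the neck. This replaces the first variation estimates of \cite[\S4.2]{Chu23}. For the saddles themselves we use the two rulings, an idea of the MathOverflow user fedja recorded in \cite[Appendix A]{Chu23}.

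\emph{Excluding the catenoid.} Every critical catenoid misses the origin. Enlarging the metric near the origin therefore does not affect the catenoids, but it raises the width of a 5-sweepout above their area. This replaces the case analysis of critical sets in \cite[\S3.4]{Chu23}, and it needs the min-max theorem only as a statement about the value of the width. Changing the metric in a region avoided by minimal surfaces is an idea of Irie--Marques--Neves \cite{IMN18}. Sweeping out by zero sets, and bounding area from below by bisecting balls, go back to Gromov and Guth; see \cite{Gut09}.

\subsection{Organization}
The background is collected in \S\ref{prelim}. The results above are proved in \S\ref{main}, using three elementary propositions whose proofs occupy \S\ref{tech}.

\section{Preliminaries}\label{prelim}

A surface $S\subset\B$ is \emph{properly embedded} if it is embedded, $\partial S=S\cap\partial\B$, and $S$ is transverse to $\partial\B$. The genus of a disconnected surface is the sum over its components. For a polynomial $f$ on $\R^3$ we write $Z(f):=\{f=0\}\cap\B$. Cohomology has $\Z_2$-coefficients.

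\subsection{Simon--Smith min-max theory}
Parameter spaces are compact polyhedra, regarded as cubical complexes. We use the same notion of family as \cite{Chu23}.

\begin{defn}\label{family}
A family $\{\Phi(\xi)\}_{\xi\in X}$ of closed subsets of $\B$ is a \emph{genus $\leq1$ smooth family} if there are finite sets $P(\xi)$, of uniformly bounded cardinality, such that:
\begin{enumerate}
\item $\Phi(\xi)\setminus P(\xi)$ is a smooth, properly embedded surface.
\item For a dense set of $\xi$, the set $P(\xi)$ is empty and $\Phi(\xi)$ is orientable of genus at most 1.
\item $\Phi$ is continuous in the sense of varifolds.
\item As $\xi\to\xi_0$, $\Phi(\xi)$ converges to $\Phi(\xi_0)$ smoothly and graphically on relatively compact open subsets of $\B\setminus P(\xi_0)$.
\end{enumerate}
\end{defn}

Let $\Lambda(\Phi)$ consist of the families $\xi\mapsto\psi(\xi,\Phi(\xi))$, where $\psi:X\times\B\to\B$ is smooth and each $\psi(\xi,\cdot)$ is a diffeomorphism isotopic to the identity. For a metric $\gamma$ on $\B$, the \emph{width} is
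$$\Lb_\gamma(\Phi):=\inf_{\Phi'\in\Lambda(\Phi)}\max_{\xi\in X}\area_\gamma(\Phi'(\xi)).$$
We write $\gamma_0$ for the Euclidean metric and omit it from the notation. The three standard results below are used only for Theorem \ref{minimal}.

\begin{thm}[Min-max]\label{minmax}
Let $\partial\B$ be strictly convex for $\gamma$, and let $\Phi$ be a genus $\leq1$ smooth family on $X$ with $\Lb_\gamma(\Phi)>0$. Then there are disjoint, connected, properly embedded free boundary minimal surfaces $\Gamma_i$ in $(\B,\gamma)$, possibly closed, and positive integers $m_i$ such that
$$\sum m_i\area_\gamma(\Gamma_i)=\Lb_\gamma(\Phi),\qquad\sum\ind(\Gamma_i)\leq\dim X,\qquad\sum\genus(\Gamma_i)\leq1.$$
\end{thm}

Existence is due to Simon--Smith; see \cite{CD03}, \cite[Appendix]{CGK18} for several parameters, and \cite{Li15} for free boundaries. The genus bound is from \cite{DP10} and \cite[Theorem 9.1]{Li15}. The index bound is from \cite[Theorem 1.10]{Fra23}, after \cite{MN16}. The same general theorem underlies Chu's proof, and \cite[\S2.2]{Chu23} explains how these references apply to Definition \ref{family}.

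\begin{thm}[Compactness]\label{compact}
Let $\gamma_j\to\gamma_0$ smoothly, and let $\Gamma_j$ be connected, properly embedded free boundary minimal surfaces in $(\B,\gamma_j)$ of bounded area and index. Then a subsequence converges as varifolds to $m\Gamma$, where $m$ is a positive integer and $\Gamma$ is a connected, properly embedded free boundary minimal surface in $(\B,\gamma_0)$. If $m=1$, the convergence is smooth.
\end{thm}

This is due to Ambrozio--Carlotto--Sharp \cite{ACS18}. For varying metrics see also \cite[\S4]{Fra23} and \cite[Theorem 4.1]{Tu20}.

\begin{thm}\label{facts}
The following hold in the Euclidean ball.
\begin{enumerate}[label=(\alph*)]
\item A free boundary minimal surface has area at least $\pi$ \cite[Theorem 5.4]{FS11}.
\item Unless it is an equatorial disk, its index is at least $4$ \cite{Dev19,Tra20}.
\item A subset with half the volume of $\B$ has perimeter at least $\pi$ in the open ball, with equality only for half-balls \cite{BS79,Ros05}.
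\end{enumerate}
\end{thm}

\subsection{Almgren--Pitts min-max theory}\label{AP}
Let $\Zc$ be the space of relative mod 2 cycles of dimension 2 in $(\B,\partial\B)$, with the flat topology. It is weakly homotopy equivalent to $\RP^\infty$. The generator $\bar\lambda\in H^1(\Zc)$ is the class of the double cover $\Omega\mapsto\partial\Omega$, whose total space consists of the sets of finite perimeter in $\B$ with the $L^1$-topology (see \cite{Alm62}, \cite[\S2.5]{LMN18}, \cite[\S5]{MN21}). A continuous map $\Phi:X\to\Zc$ is a \emph{$k$-sweepout} if $\Phi^*\bar\lambda^k\neq0$. The \emph{$k$-width} $\omega_k$ is the infimum of the maximal mass among $k$-sweepouts that are also continuous as varifolds.

All our parameter spaces will be subsets $Y\subset\RP^8$. We write $\widetilde Y\subset S^8$ for the preimage of $Y$, and $\lambda$ for the generator of $H^1(\RP^8)$ and its restrictions. An \emph{odd lift} of $\Phi:Y\to\Zc$ is an $L^1$-continuous family of sets $\Omega(Q)$, $Q\in\widetilde Y$, such that $\partial\Omega(Q)=\Phi([Q])$ and $\Omega(-Q)$ is the complement of $\Omega(Q)$. An odd lift is a map of double covers, so its existence implies $\Phi^*\bar\lambda=\lambda$.

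Our topological tool is the classical lemma of Lusternik--Schnirelmann.

\begin{lem}\label{LS}
Suppose $\lambda^k\neq0$ on $Y$, where $k\geq1$.
\begin{enumerate}[label=(\alph*)]
\item If $u:\widetilde Y\to\R$ is continuous and odd, then $\lambda^{k-1}\neq0$ on every neighborhood of $\{u=0\}$ in $Y$.
\item Any $k$ continuous odd functions on $\widetilde Y$ have a common zero.
\end{enumerate}
\end{lem}

\begin{proof}
The sign of $u$ trivializes the double cover over $V=\{u\neq0\}$, so $\lambda|_V=0$. If $\lambda^{k-1}$ vanished on an open set $U\supset\{u=0\}$, then $\lambda^k$ would come from $H^k(Y,U\cup V)=0$. If (b) failed, then $k$ open sets on which $\lambda$ vanishes would cover $Y$, and again $\lambda^k=0$.
\end{proof}

\section{Proofs of main results}\label{main}

\subsection{Proof of Theorem \ref{sweep}}\label{construction}
We choose the parameter space in Step 1 and the family in Step 2, and verify its properties in Steps 3 and 4.

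\step1 The harmonic polynomials of degree at most 2 in $p=(p_1,p_2,p_3)$ are
$$Q(p)=p\cdot Ap+\ell(p),\qquad A\text{ symmetric and traceless},\quad\ell\text{ affine}.$$
They form a 9-dimensional space, whose projectivization we identify with $\RP^8$. Put
$$X:=\{[Q]\in\RP^8:\det A=0\}.$$
Being algebraic, $X$ is a subcomplex of some triangulation of $\RP^8$ \cite[\S9.2]{BCR98}, and hence a deformation retract of a neighborhood. Since $\det A$ is an odd function of $Q$, Lemma \ref{LS}(a) gives
\begin{equation}\label{seven}
\lambda^7\neq0\quad\text{on }X.
\end{equation}

\step2 Let $[Q]\in X$ with $A\neq0$. The eigenvalues of $A$ are $0$ and $\pm\rho/2$ for some $\rho>0$. So there are orthonormal linear coordinates $(x,y,z)$ in which $p\cdot Ap=\rho xy$. Here $z=v\cdot p$, where $v$ is a unit vector spanning $\ker A$. Define
$$h_A:=(A_{11}-A_{22})\,z^2+(A_{13}v_2-A_{23}v_1)\,z^3+A_{12}\,z^4,\qquad h_0:=0,$$
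where the entries of $A$ and $v$ refer to the fixed coordinates $(p_1,p_2,p_3)$. Replacing $v$ by $-v$ does not change the polynomial $h_A$. We have $h_{sA}=sh_A$ for $s\in\R$, and $h_A$ is continuous in $A$, including at $A=0$.

The coefficients are chosen so that \emph{$h_A\neq0$ whenever $A\neq0$}. Indeed, if the first and third coefficients vanish, then
\begin{equation}\label{matrix}
A=\begin{pmatrix}s&0&a\\0&s&b\\a&b&-2s\end{pmatrix},\qquad0=\det A=-s(2s^2+a^2+b^2),
\end{equation}
so $s=0$. Then $v$ is parallel to $(-b,a,0)$, and the second coefficient is $\pm\sqrt{a^2+b^2}\neq0$.

For $0<\epsilon<\frac12$, set
$$f_Q:=Q+\epsilon h_A,\qquad\Psi([Q]):=Z(f_Q).$$
If $A=0$, then $f_Q$ is affine, and $Z(f_Q)$ is a flat disk, a point, or empty. Otherwise $f_Q=\rho F$, where $F$ has the form
\begin{equation}\label{normal}
F=(x-x_0)(y-y_0)-g(z),\qquad\deg g\leq4,
\end{equation}
and $g+\epsilon h_A/\rho$ is affine in $z$. In particular $g\neq0$. Since $|A_{11}-A_{22}|\leq\rho$, we also have $|g''(0)|\leq2\epsilon<1$.

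We need three facts about polynomials of the form (\ref{normal}). They are proved in \S\ref{tech}.

\begin{prop}\label{areaprop}
Let $F$ be as in (\ref{normal}).
\begin{enumerate}[label=(\alph*)]
\item If $g$ is affine, then $\area(Z(F))<2\pi$ unless $F=xy$.
\item There is a universal $\tau>0$ such that $\area(Z(F))<2\pi$ whenever $|x_0|,|y_0|\leq\frac14$ and $0<\max_{[-1,1]}|g|<\tau$.
\end{enumerate}
\end{prop}

\begin{prop}\label{shape}
Let $F$ be as in (\ref{normal}), with $g\neq0$ and $|g''(0)|<1$.
\begin{enumerate}[label=(\alph*)]
\item There are at most $58$ zeros of $F$ at which $\nabla F=0$ or $\{F=0\}$ is tangent to $\partial\B$.
\item If $0$ is a regular value of both $F$ and $F|_{\partial\B}$, then $Z(F)$ has genus at most $1$.
\end{enumerate}
\end{prop}

\begin{prop}\label{cont}
Let $\mathcal P$ be the set of non-zero polynomials that are affine or, in some orthonormal linear coordinates, a multiple of (\ref{normal}). Then $f\mapsto Z(f)$ is continuous on $\mathcal P$ in the sense of varifolds.
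\end{prop}

\step3 We verify \ref{A} and \ref{B}. The sets $\Omega(Q):=\{f_Q<0\}\cap\B$ are $L^1$-continuous by dominated convergence, and $f_{-Q}=-f_Q$. As $f_Q$ changes sign at all but finitely many of its zeros, $\Omega$ is an odd lift of $\Psi$. So $\Psi^*\bar\lambda=\lambda$, and \ref{A} follows from (\ref{seven}).

Let $P([Q])$ be the set of points of $Z(f_Q)$ at which $\nabla f_Q=0$ or $\{f_Q=0\}$ is tangent to $\partial\B$. By Proposition \ref{shape}(a), it has at most 58 elements. Conditions (1) and (4) of Definition \ref{family} then follow from the implicit function theorem, and (3) is Proposition \ref{cont}. By Sard's theorem, for almost every $c\in\R$, zero is a regular value of $f_{Q+c}=f_Q+c$ and of its restriction to $\partial\B$. Together with Proposition \ref{shape}(b), this gives (2) and proves \ref{B}.

\step4 We show that \ref{C} holds for small $\epsilon$. If not, there are $\epsilon_j\to0$ and $Q_j\in\widetilde X$ such that $f_j:=Q_j+\epsilon_jh_{A_j}$ has $\area(Z(f_j))\geq2\pi$. Pass to a subsequence with $Q_j\to Q\in\widetilde X$. Then $f_j\to Q$, so $\area(Z(Q))\geq2\pi$ by Proposition \ref{cont}. Thus $Q$ is not affine, and Proposition \ref{areaprop}(a) forces $Q=\rho xy$ with $\rho>0$. Hence $\rho_j\to\rho$ and $\ell_j\to0$. In the form (\ref{normal}) of $f_j/\rho_j$, the quantities $x_0$, $y_0$ and $g$ therefore tend to 0, while $g\neq0$. This contradicts Proposition \ref{areaprop}(b).

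Fixing a small $\epsilon$ completes the proof of Theorem \ref{sweep}.\qed

\subsection{Proof of Corollary \ref{width}}
The 7-sweepout $\Psi$ is continuous as varifolds and $X$ is compact, so $\omega_6\leq\omega_7\leq\max_X\area(\Psi)<2\pi$.\qed

\begin{rmk}\label{cup}
Let $\mathcal E$ be a space of surfaces of finite area which contains all limits of smooth genus $\leq1$ surfaces that have finitely many singular points and area below $2\pi$. Suppose, as in the proof of \cite[Theorem 1.1]{Chu23}, that its topology makes smooth families continuous and makes the natural map $i:\mathcal E\to\Zc$ continuous. Then $\Psi$ factors through $\mathcal E$, so $(i^*\bar\lambda)^7\neq0$. Hence $\mathcal E$ has cup-length at least 7, and $H^k(\mathcal E)\neq0$ for $1\leq k\leq7$.
\end{rmk}

\subsection{Proof of Theorem \ref{minimal}}
Let $W\subset X$ be the projectivization of
$$\operatorname{span}\{1,\ p_1,\ p_2,\ p_3,\ p_1p_3,\ p_2p_3\}.$$
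This is a linear $\RP^5$, so $\lambda^5\neq0$ on $W$. The restriction $\Psi|_W$ is again a genus $\leq1$ smooth family, because the use of Sard's theorem above changes only the constant term.

Any family $\Phi$ obtained from $\Psi|_W$ by diffeomorphisms and restriction has an odd lift $\Omega_\Phi$, namely the image of $\Omega$ under those diffeomorphisms. Each bounded measurable function $\eta$ on $\B$ then gives a continuous odd function
$$u_\eta(Q):=\int_{\Omega_\Phi(Q)}\eta-\int_{\Omega_\Phi(-Q)}\eta.$$

A surface of area greater than $\pi$ is not an equatorial disk. So by Theorem \ref{facts}(b), it is enough to derive a contradiction from the following assumption.
\begin{enumerate}[label=($*$)]
\item Every connected, embedded free boundary minimal surface in $\B$ with genus at most 1, index at most 5 and area in $(\pi,2\pi)$ is a critical catenoid.
\end{enumerate}
Write $\kappa:=\area(\mathbb K)$, so that $\kappa>\pi$.

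\step1 \emph{Let $\Phi\in\Lambda(\Psi|_W)$ have maximal area below $2\pi$, and let $Y$ be a union of closed $5$-cells of a subdivision of $W$ with $\lambda^4\neq0$ on $Y$. Then $\max_Y\area(\Phi)\geq\kappa$.}

Since $Y$ is the closure of its interior, $\Phi|_Y$ is a genus $\leq1$ smooth family. Apply Lemma \ref{LS}(b) to $u_1,u_{p_1},u_{p_2},u_{p_3}$. It shows that every family in $\Lambda(\Phi|_Y)$ contains a surface bounding a set with half the volume of $\B$ and with barycenter at the origin. By $BV$ compactness, some set minimizes the relative perimeter under these two constraints. It is not a half-ball, so its perimeter exceeds $\pi$ by Theorem \ref{facts}(c). Hence $\pi<\Lb(\Phi|_Y)<2\pi$. (The lower bound also follows from $\omega_4>\pi$, proved in \cite{KoS26}.)

By Theorems \ref{minmax} and \ref{facts}(a), $\Lb(\Phi|_Y)$ is the area of a single surface of multiplicity one, with genus at most 1 and index at most 5. By $(*)$, it equals $\kappa$. This proves the claim.

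\step2 Choose $r\in(0,\frac12)$ so that the closed ball $B_{2r}$ about the origin misses $\mathbb K$, and hence all its rotations. Let $0\leq\varphi\leq1$ be smooth, supported in $B_{2r}$, and equal to 1 on $B_r$. Put $\gamma_t:=(1+t\varphi)\gamma_0$, so that
$$\area_{\gamma_t}(S)=\area(S)+t\int_S\varphi.$$
Fix $t_0>0$ with $M:=(1+t_0)\max_W\area(\Psi)<2\pi$. We claim that $L_t:=\Lb_{\gamma_t}(\Psi|_W)$ satisfies
\begin{equation}\label{raise}
\kappa+\tfrac12\pi r^2t\leq L_t\leq M\qquad\text{for }0<t\leq t_0.
\end{equation}

The upper bound is clear. For the lower bound, take any $\Phi\in\Lambda(\Psi|_W)$ whose maximal $\gamma_t$-area is below $2\pi$, and let $\eta$ be the indicator function of $B_r$. At a zero of $u_\eta$ the surface bisects $B_r$, so the integral of $\varphi$ over it is at least $\pi r^2$ by Theorem \ref{facts}(c). Subdivide $W$ finely, and let $Y$ be the union of the closed 5-cells meeting $\{u_\eta=0\}$. By varifold continuity, $\int_{\Phi(\xi)}\varphi\geq\frac12\pi r^2$ for all $\xi\in Y$. As $Y$ is a neighborhood of $\{u_\eta=0\}$, Lemma \ref{LS}(a) gives $\lambda^4\neq0$ on $Y$. By Step 1, some $\xi\in Y$ has $\area(\Phi(\xi))\geq\kappa$. Then $\area_{\gamma_t}(\Phi(\xi))\geq\kappa+\frac12\pi r^2t$, which proves (\ref{raise}).

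\step3 Apply Theorem \ref{minmax} to $\Psi|_W$ in the metric $\gamma_t$, and let $t\to0$. For small $t$ none of the resulting surfaces is closed, since $|p|^2$ is strictly convex for $\gamma_t$. By Theorems \ref{compact} and \ref{facts}(a), each of them has area at least $\pi-o(1)$. As $L_t\leq M<2\pi$, for small $t$ there is just one surface $\Gamma_t$, and it has multiplicity one. For the same reason, a sequence of the $\Gamma_t$ converges with multiplicity one, hence smoothly, to a Euclidean free boundary minimal surface $\Gamma$.

The limit $\Gamma$ has genus at most 1, index at most 5 and area in $[\kappa,M]$. By $(*)$ it is a critical catenoid. Therefore $\Gamma_t$ misses $B_{2r}$ for small $t$ in the sequence, and $\gamma_t=\gamma_0$ near it. So $\Gamma_t$ is itself a Euclidean free boundary minimal surface with genus at most 1 and index at most 5. By (\ref{raise}), its area lies in $(\kappa,2\pi)$. This contradicts $(*)$ and proves Theorem \ref{minimal}.\qed

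\section{Technical ingredients}\label{tech}

Throughout this section $F$ is as in (\ref{normal}). We write $\bar x:=x-x_0$ and $\bar y:=y-y_0$, so that
$$F=\bar x\bar y-g(z),\qquad\nabla F=(\bar y,\bar x,-g'(z)).$$
The singular zeros of $F$ lie on the line $\bar x=\bar y=0$ and carry no area. Elsewhere the unit normal $n=\nabla F/|\nabla F|$ satisfies
\begin{equation}\label{ell1}
1\leq|n_x|+|n_y|+|n_z|.
\end{equation}
By the area formula, the integral of $|n_x|$ over a piece of $\{F=0\}$ is the area of its projection along the $x$-axis, counted with multiplicity, and likewise for $y$ and $z$. These three multiplicities are almost everywhere at most 1, 1 and 4.

\subsection{Proof of Proposition \ref{areaprop}}
Write $S:=Z(F)$.

\medskip\noindent{\bf Part (a).} If $g=0$, then $S$ consists of the sections of $\B$ by the planes $x=x_0$ and $y=y_0$, and the claim is clear. Otherwise $g$ and $g'$ have no common zero. Then $\{F=0\}$ is smooth, and $n$ is never parallel to the $x$-axis or the $y$-axis. So $\sqrt{1-n_x^2}$ and $\sqrt{1-n_y^2}$ are positive. Their squares add up to $1+n_z^2$, so their sum exceeds 1.

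For $s\neq x_0$, the slice $S\cap\{x=s\}$ is empty or a chord of a disk of radius $\sqrt{1-s^2}$. By the coarea formula,
$$\int_S\sqrt{1-n_x^2}=\int_{-1}^1\length(S\cap\{x=s\})\,ds\leq\int_{-1}^12\sqrt{1-s^2}\,ds=\pi.$$
The same holds for $y$. Adding the two estimates gives $\area(S)<2\pi$.

\medskip\noindent{\bf Part (b).} Let $t:=\max_{[-1,1]}|g|$, and assume $0<t\leq\frac1{64}$. The projections of $S$ along the $x$- and $y$-axes lie in unit disks. The projection along the $z$-axis lies in $\{|\bar x|,|\bar y|\leq2,\ |\bar x\bar y|\leq t\}$, which has area $4t(1+\log\frac4t)$. Therefore
\begin{equation}\label{proj}
\int_S\big(|n_x|+|n_y|+|n_z|\big)\leq2\pi+16t\big(1+\log\tfrac4t\big).
\end{equation}

Next we improve (\ref{ell1}) on the piece of the neck
$$N:=\Big\{F=0,\quad|z|\leq\tfrac12,\quad\tfrac12\sqrt{|g(z)|}<\bar y<\sqrt{|g(z)|}\Big\}.$$
On $N$ we have $|\bar x|=|g(z)|/\bar y$, so $0<\bar y<|\bar x|<2\sqrt t\leq\frac14$. It follows that $N\subset[-\frac12,\frac12]^3\subset\B$, and that $|n_x|\leq|n_y|$ on $N$. Hence
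$$1\leq\sqrt{n_x^2+n_y^2}+|n_z|\leq\tfrac12|n_x|+|n_y|+|n_z|\qquad\text{on }N.$$
Since $N$ is a graph over the region of the $yz$-plane given by its defining inequalities,
$$\int_N|n_x|=\frac12\int_{-1/2}^{1/2}\sqrt{|g(z)|}\,dz\geq c\sqrt t.$$
Here $c>0$ is the minimum of the middle expression on the compact set of polynomials of degree at most 4 with $\max_{[-1,1]}|g|=1$. Using (\ref{ell1}) on $S\setminus N$ and then (\ref{proj}), we obtain
$$\area(S)\leq2\pi+16t\big(1+\log\tfrac4t\big)-\tfrac c2\sqrt t.$$
This is less than $2\pi$ for all small $t>0$.\qed

\subsection{Proof of Proposition \ref{shape}}
\mbox{}

\medskip\noindent{\bf Part (a).} At a singular zero, $\bar x=\bar y=0$ and $z$ is a multiple root of $g$. There are at most two such points.

At a point of tangency with $\partial\B$, the gradient is parallel to $(x,y,z)$, so $z\bar y=-g'x$ and $z\bar x=-g'y$. Put $\alpha:=z+g'(z)$ and $\beta:=z-g'(z)$. Adding and subtracting the two equations gives
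$$\alpha\,(x+y)=z(x_0+y_0),\qquad\beta\,(x-y)=z(x_0-y_0).$$
On the sphere, $(x+y)^2+(x-y)^2=2(1-z^2)$. Hence
$$2(1-z^2)\,\alpha^2\beta^2=z^2\big((x_0+y_0)^2\beta^2+(x_0-y_0)^2\alpha^2\big).$$
Because $|g''(0)|<1$, neither $\alpha$ nor $\beta$ is constant. So the left side has larger degree in $z$ than the right side, and this degree is at most 14. Thus tangencies occur at no more than 14 heights. At each height, the conic $\bar x\bar y=g(z)$ meets the corresponding circle of $\partial\B$ in at most 4 points. The total is at most $2+56$.

\medskip\noindent{\bf Part (b).} In the coordinates $u=(\bar x+\bar y)/2$ and $w=(\bar x-\bar y)/2$, the complete surface $\Sigma:=\{F=0\}\subset\R^3$ is given by $u^2-w^2=g(z)$. Keep $z$ and the signs of $u,w$ fixed, and subtract $s\min(u^2,w^2)$ from both $u^2$ and $w^2$, for $0\leq s\leq1$. This is a deformation retraction of $\Sigma$ onto $\Sigma\cap\{uw=0\}$, which is the union of the two curves
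$$z\mapsto(u,w)=\pm\Big(\sqrt{\max(g(z),0)},\ \sqrt{\max(-g(z),0)}\Big).$$
The curves meet exactly at the roots of $g$, of which there are at most 4. So $\dim H_1(\Sigma;\Z_2)\leq3$.

If the subsurface $Z(F)\subset\Sigma$ has genus $k$, it contains $2k$ loops with invertible mod 2 intersection matrix. These loops are independent in $H_1(\Sigma;\Z_2)$. Thus $2k\leq3$, and $k\leq1$.\qed

\subsection{Proof of Proposition \ref{cont}}
By (\ref{ell1}) and the multiplicity bounds following it, the zero set of any member of $\mathcal P$ has area at most $6\pi r^2$ in any ball of radius $r$.

Fix $f\in\mathcal P$, and let $E$ be the union of $Z(f)\cap\partial\B$ and the singular zeros of $f$ in $\B$. Since $f$ is non-zero and has degree at most 1 in $x$, it does not vanish identically on $\partial\B$. So the compact set $E$ has zero 2-dimensional measure. Given $\delta>0$, cover $E$ by finitely many open balls with $\sum r_i^2<\delta$.

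Let $f_j\to f$ in $\mathcal P$. Inside these balls, $Z(f)$ and each $Z(f_j)$ have area at most $6\pi\delta$. The zeros of $f$ in the rest of $\B$ are regular and interior, so $Z(f_j)\to Z(f)$ smoothly there by the implicit function theorem. As $\delta$ is arbitrary, $Z(f_j)\to Z(f)$ as varifolds.\qed

\end{document}
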